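# Integration by parts formula and shift Harnack inequality for degenerate equations with multiplicative noise and rough drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driver's integration by parts formula and the shift Harnack inequality of every power $p>1$ are established for stochastic Hamiltonian systems with multiplicative noise under the Kalman rank condition. The exponent in the inequality is quadratic in the shift and has the exact short time order in every direction. The drift need not be differentiable: along the $i$th Kalman block, a square-Dini condition at the Hölder exponent $2i/(2i+1)$ suffices. This condition, and a square-Dini condition on the gradient of the diffusion matrix, are shown to be optimal. The constant grows polynomially in $p/(p-1)$. Examples show that the linear growth known for additive noise fails, and that no universal degree exists.

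## 1. Introduction

Let $X(t)$ be a diffusion process on $\mathbb R^n$ with Markov operators $P_t$. Two related statements describe the regularity of its law in the forward variable. One is Driver's integration by parts formula [8],
$$P_T(\nabla_ef)(x)=\mathbf E\{f(X(T))\langle N,e\rangle\},\qquad f\in C_b^1(\mathbb R^n),\tag{1.1}$$
with a random vector $N$ that does not depend on $f$. The other is the shift Harnack inequality introduced by Wang [19], together with its logarithmic version:
$$(P_Tf)^p(x)\le P_T\{f^p(e+\cdot)\}(x)\,\mathrm e^{\Psi},\tag{1.2}$$
$$P_T\log f(x)\le\log P_T\{f(e+\cdot)\}(x)+\Psi .\tag{1.3}$$
Here $p>1$, and $f$ is positive, bounded and measurable. The best constants $\Psi$ are a Rényi divergence and the relative entropy between the law of $X(T)$ and its translate by $e$; see [1].

In [19] these statements are obtained by coupling for the stochastic Hamiltonian system
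$$\mathrm dX^{(1)}=\{A'X^{(1)}+B'X^{(2)}\}\,\mathrm dt,\qquad \mathrm dX^{(2)}=Z(t,X)\,\mathrm dt+\sigma(t)\,\mathrm dW,\tag{1.4}$$
where $[B',A'B',\dots,A'^{k'}B']$ has full row rank. Theorem 3.1 there requires $Z(t,\cdot)\in C^1$. When $\nabla Z$ is bounded and $A'$ is nilpotent, Corollary 3.3 there gives (1.2) with
$$\Psi=\frac{Cp}{p-1}\Big(\frac{|e_2|^2}{1\wedge T}+\frac{|e_1|^2}{(1\wedge T)^{4k'+3}}\Big).\tag{1.5}$$

Later work on the coupling method has kept the noise additive; see the comment in [20, Section 5]. Altschuler and Chewi [1] found sharp constants for nondegenerate equations with Lipschitz drift. Dini and Hölder–Dini drifts were treated by Huang and Wang [12] and, for degenerate systems, by Huang and Lyu [11]. For such drifts the coupling puts the modulus of continuity into the exponent (see [12, Theorem 2.5]), so $\Psi$ is not $O(|e|^2)$ and (1.1) does not follow.

Other methods apply to smooth coefficients. Malliavin calculus gives formulas of type (1.1) [14]. For nondegenerate time-independent equations, Sheu's pointwise bound on the logarithmic gradient of the heat kernel [16] can be integrated to give a shift Harnack inequality. A bound of this kind for kinetic equations with additive noise was recently proved in [2]. To our knowledge, (1.2) for all $p>1$ has not been available for degenerate systems with multiplicative noise, and the optimal regularity of the drift was not known even for nondegenerate additive noise.

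We treat both questions. For a uniformly elliptic $\sigma(t,x)$, we prove (1.1) with $N$ in every $L^r$, and (1.2) for every $p>1$ with
$$\Psi=C\Big(\frac p{p-1}\Big)^{\kappa}\sum_{i=0}^k\frac{|\Pi_ie|^2}{(1\wedge T)^{2i+1}},\tag{1.6}$$
where the $\Pi_i$ are the projections onto the Kalman blocks. No nilpotency is needed, and the power $4k'+3$ in (1.5) becomes $2k'+3$. The dependence on $e$ and on small $T$ is exact, and the moduli of continuity that we allow cannot be enlarged. It is natural to hope for $\kappa=1$, as in (1.5). We show that this is false.

When $\sigma$ depends on $x$, the process and its translate have different quadratic variations, so no change of measure relates them. We keep from [19] the idea of shifting along a controlled path, but apply it to the backward equation. The resulting second order terms are controlled by a time-weighted energy of the kind used in hypocoercivity [10, 18]. To reach all $p>1$ we use a hole-filling argument along the diffusion bridge. It is an entropy analogue of the reverse Hölder estimates for optimal trajectories due to Cardaliaguet [4] and Cannarsa and Cardaliaguet [3]; see also [9] for linear control systems.

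Section 2 gives a general criterion for (1.2). The main theorem is proved in Section 3, and its optimality in Section 4.

## 2. Some general results

We write $\|\cdot\|_r$ for the $L^r$-norm on a probability space and $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm. Positive constants $c,C$ may change from line to line. A *modulus* is a continuous increasing concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function $g(t,x)$ *has modulus $\omega$ along* a subspace $E$ if $|g(t,x+v)-g(t,x)|\le\omega(|v|)$ for all $t,x$ and all $v\in E$.

### 2.1. Scales of the linear system

Let $A$ be an $n\times n$ matrix and $B$ an $n\times d$ matrix with $B^*B=I_d$. Assume
$$\operatorname{Rank}[B,AB,\dots,A^kB]=n,\tag{H}$$
with $k\ge0$ minimal. Let $V_i$ be the range of $[B,\dots,A^iB]$. Put $E_0=V_0$ and $E_i=V_i\ominus V_{i-1}$, and let $\Pi_i$ be the orthogonal projection onto $E_i$. Define
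$$S_t=\sum_{i=0}^kt^{i+1/2}\Pi_i,\qquad |e|_t=|S_t^{-1}e|,\qquad \nu=\sum_{i=0}^k(i+\tfrac12)\dim E_i,$$
so that $\det S_t=t^\nu$. For $t,\vartheta\in(0,1]$,
$$|e|\le\sqrt t\,|e|_t,\qquad |By|_t=t^{-1/2}|y|,\qquad \vartheta^{-1/2}|e|_t\le|e|_{\vartheta t}\le\vartheta^{-k-1/2}|e|_t.\tag{2.1}$$
Let $Q_t^\pm=\int_0^t\mathrm e^{\pm sA}BB^*\mathrm e^{\pm sA^*}\mathrm ds$. The following facts are classical; cf. [15].

**Lemma 2.1.** *For $t\in(0,1]$, the matrices $A_t=tS_t^{-1}AS_t$ are bounded and $cS_t^2\le Q_t^\pm\le CS_t^2$. For every $e$ there are smooth paths $h,\Theta$ on $[0,t]$ with*
$$\Theta'=A\Theta+Bh,\quad\Theta(0)=0,\quad\Theta(t)=e,\quad|h|\le Ct^{-1/2}|e|_t,\quad|\Theta|_t\le C|e|_t.$$

*Proof.* Since $\Pi_iA\Pi_j=0$ for $i>j+1$, the matrix $A_t$ is a polynomial in $t$, with $A_0=\sum_j\Pi_{j+1}A\Pi_j$. The map $\Pi_{j+1}A:E_j\to E_{j+1}$ is onto, so $(A_0,B)$ is controllable. So is $(A_t,B)$ for $t>0$, by similarity. Hence
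$$S_t^{-1}Q_t^\pm S_t^{-1}=\int_0^1\mathrm e^{\pm sA_t}BB^*\mathrm e^{\pm sA_t^*}\mathrm ds$$
is continuous and positive definite on $[0,1]$. Take $h(s)=B^*\mathrm e^{(t-s)A^*}(Q_t^+)^{-1}e$. The bounds follow from $S_t^{-1}\mathrm e^{sA}B=t^{-1/2}\mathrm e^{(s/t)A_t}B$. ∎

### 2.2. A criterion for the shift Harnack inequality

Let $T\in(0,1]$ and $\Lambda\ge1$. For $0\le s<t\le T$, let $\theta_{s,t}$ be maps of $\mathbb R^n$ with $\theta_{t,u}\circ\theta_{s,t}=\theta_{s,u}$ and
$$|\theta_{s,t}(z)-\theta_{s,t}(z')|_\delta\le\Lambda|z-z'|_\delta,\qquad t-s\le\delta\le1.\tag{2.2}$$
Put $\Delta_{s,t}(z,w)=|w-\theta_{s,t}(z)|_{t-s}$. Let $\rho_{s,t}(z,w)$ be transition densities that satisfy the Chapman–Kolmogorov equation everywhere, and suppose that
$$\Lambda^{-1}\Delta_{s,t}^2\le\Lambda-\log\{(t-s)^\nu\rho_{s,t}\}\le\Lambda\Delta_{s,t}^2+2\Lambda.\tag{2.3}$$

**Theorem 2.2.** *Fix $x$ and let $\rho=\rho_{0,T}(x,\cdot)$. There are constants $C,\kappa_0,\kappa$, depending only on $n,k,\Lambda$, such that the following hold.*

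(1) *For all $y,e\in\mathbb R^n$ and $\varepsilon\in(0,1]$,*
$$\log\frac{\rho(y)}{\rho(y-e)}\le C\{1+\varepsilon\Delta_{0,T}(x,y)^2+\varepsilon^{-\kappa_0}|e|_T^2\}.$$

(2) *Suppose also that $\log\rho\in W^{1,1}_{\rm loc}$ and that $\|\nabla_e\log\rho\|_{L^r(\rho)}\le\Lambda r^{k+1}|e|_T$ for all $e$ and $r\ge2$. Then (1.2) holds for every $p>1$ with $\Psi=C(\frac p{p-1})^\kappa|e|_T^2$, and (1.3) holds with $\Psi=C|e|_T^2$.*

*Proof.* (1) Fix $y$. Put $\vartheta=1/(4\Lambda^2)$, $\delta_j=\vartheta^jT$, $t_j=T-\delta_j$ and
$$\phi_j(z)=\Lambda-\log\{\delta_j^\nu\rho_{t_j,T}(z,y)\}\ge0.$$
The bridge from $x$ to $y$, observed at the times $t_j$, is the Markov chain $(\xi_j)$ with $\xi_0=x$ and kernels
$$\pi_j(z,\mathrm dw)=\vartheta^{-\nu}\mathrm e^{\phi_j(z)-\phi_{j+1}(w)}\rho_{t_j,t_{j+1}}(z,w)\,\mathrm dw.$$
Let $\bar\phi=\int\phi_{j+1}\,\mathrm d\pi_j(z,\cdot)$, which is finite. The relative entropy of $\pi_j(z,\cdot)$ with respect to $\rho_{t_j,t_{j+1}}(z,\cdot)$ is
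$$\mathcal H=\phi_j(z)-\bar\phi+\nu\log(1/\vartheta)\ge0.$$
By (2.3),
$$\int\exp\{\Delta_{s,t}(z,w)^2/(2\Lambda)\}\rho_{s,t}(z,w)\,\mathrm dw\le C.\tag{2.4}$$
The entropy inequality therefore gives $\int\Delta_{t_j,t_{j+1}}(z,w)^2\pi_j(z,\mathrm dw)\le C(1+\mathcal H)$.

On the other hand, (2.1) and (2.2) yield
$$\Delta_{t_j,T}(z,y)\le\sqrt\vartheta\,\Delta_{t_{j+1},T}(w,y)+\Lambda\Delta_{t_j,t_{j+1}}(z,w).$$
Square this, use (2.3), and integrate against $\pi_j(z,\cdot)$. For constants $C_1\ge2$ and $C_2$ we obtain
$$\phi_j(z)\le\tfrac12\bar\phi+C_1(\phi_j(z)-\bar\phi)+C_2.$$
Thus $\bar\phi\le q\phi_j(z)+C$ with $q=(C_1-1)/(C_1-\frac12)<1$. By iteration,
$$\mathbf E\phi_j(\xi_j)\le q^j\phi_0(x)+C.$$

For $j\ge1$, the variable $\xi_j$ has density $\rho_{0,t_j}(x,\cdot)\rho_{t_j,T}(\cdot,y)/\rho(y)$. Jensen's inequality and (2.3) now give
$$\log\frac{\rho(y)}{\rho(y-e)}\le\mathbf E\log\frac{\rho_{t_j,T}(\xi_j,y)}{\rho_{t_j,T}(\xi_j,y-e)}\le C\{1+\mathbf E\phi_j(\xi_j)+|e|_{\delta_j}^2\}.$$
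Take the least $j\ge1$ with $q^j\le\varepsilon$. Since $|e|_{\delta_j}^2\le\vartheta^{-(2k+1)j}|e|_T^2$, assertion (1) follows.

(2) Let $\mathbf E$ now refer to $\rho(y)\mathrm dy$. Put $\ell(y)=\log\rho(y)-\log\rho(y-e)$ and $M(\lambda,e)=\mathbf E\mathrm e^{\lambda\ell}$. We have $\mathbf E[g\mathrm e^{-\ell}]=\mathbf Eg(e+\cdot)$. So Hölder's inequality gives (1.2) with $\Psi=(p-1)\log M(\frac1{p-1},e)$, and Jensen's inequality gives (1.3) with $\Psi=\log M(1,e)$. As $\lambda^{-1}\log M(\lambda,e)$ increases with $\lambda$, it suffices to prove
$$\lambda^{-1}\log M(\lambda,e)\le C\lambda^\kappa|e|_T^2,\qquad\lambda\ge1.\tag{2.5}$$

By (2.4) and (1) with $\varepsilon=c/\lambda$,
$$\lambda^{-1}\log M(\lambda,e)\le C(1+\lambda^{\kappa_0}|e|_T^2).\tag{2.6}$$
Let $\kappa_1=\kappa_0\vee(k+2)$ and $\kappa=2\kappa_1$, and let $c_0\in(0,1]$ be a small constant chosen below. If $|e|_T\ge c_0\lambda^{-\kappa_1}$, then (2.6) implies (2.5). So assume $|e|_T<c_0\lambda^{-\kappa_1}$.

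We have $\ell=\int_0^1(\nabla_e\log\rho)(\cdot-te)\,\mathrm dt$ a.e. By Cauchy–Schwarz,
$$\mathbf E|(\nabla_e\log\rho)(\cdot-te)|^r\le\|\nabla_e\log\rho\|_{2r}^r\,M(1,te)^{1/2}.$$
Together with (2.6), this gives $\|\ell\|_r\le Cr^{k+1}|e|_T$ for $r\ge2$. Splitting according to whether $|\ell|\le1/\lambda$, and using (2.6) again,
$$M(2\lambda,e)\le\mathrm e^2+M(4\lambda,e)^{1/2}(\lambda\|\ell\|_{2\lambda})^{\lambda}\le\mathrm e^2+(C\lambda^{k+2}|e|_T)^\lambda.$$
The right side is at most $\mathrm e^2+1$ when $c_0$ is small.

Finally, $\mathbf E\mathrm e^{-\ell}=1$ and $\mathbf E\mathrm e^{-2\ell}=M(1,-e)\le C$. Since $\mathrm e^u-1-u\le u^2(1+\mathrm e^u)$,
$$\begin{aligned}M(\lambda,e)-1&=\mathbf E\{(\mathrm e^{\lambda\ell}-1-\lambda\ell)+\lambda(\mathrm e^{-\ell}-1+\ell)\}\\&\le\lambda^2\|\ell\|_4^2\{2+M(2\lambda,e)^{1/2}+M(1,-e)^{1/2}\}\le C\lambda^2|e|_T^2.\end{aligned}$$
This proves (2.5). ∎

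## 3. Stochastic Hamiltonian system with multiplicative noise

Let $A,B$ satisfy (H), and let $W$ be a $d$-dimensional Brownian motion. Consider the equation on $\mathbb R^n$
$$\mathrm dX(t)=\{AX(t)+BZ(t,X(t))\}\,\mathrm dt+B\sigma(t,X(t))\,\mathrm dW(t),\tag{3.1}$$
with measurable $Z$ and $\sigma$. The system (1.4) corresponds to
$$A=\begin{pmatrix}A'&B'\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0\\I_d\end{pmatrix},$$
with $k=k'+1$ for minimal $k'$. The case $k=0$ is the nondegenerate one. Put $a=\sigma\sigma^*$, and assume the following.

**(A1)** There is $K\ge1$ such that $K^{-1}I_d\le a\le KI_d$, $a(t,\cdot)\in C^1$ and $|\nabla a|\le K$.

**(A2)** $Z(\cdot,0)$ is locally bounded. There are moduli $\omega_0,\dots,\omega_k$ with
$$\int_0^1\frac{\omega_i(t^{i+1/2})^2}{t^{2i+1}}\,\mathrm dt<\infty,\tag{3.2}$$
such that $Z$ has modulus $\omega_i$ along $E_i$ for each $i$, and $\nabla a$ has modulus $\omega_0$ along $E_0$.

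Let $Z_0$ be the spatial convolution of $Z$ with a fixed smooth probability density supported in the unit ball, and let $Z_1=Z-Z_0$. Then $\nabla Z_0$ and $Z_1$ are bounded, and $Z_1$ has modulus $2\omega_i$ along $E_i$. The law of $X$ depends on $\sigma$ only through $a$, so we take $\sigma=a^{1/2}$, which is Lipschitz in $x$. By Girsanov's theorem, (3.1) is weakly well posed. Let $P_{s,t}$ be its Markov operators, and $P_T=P_{0,T}$.

**Theorem 3.1.** *Assume (H), (A1) and (A2). There are constants $C,\kappa$, depending only on $A,B,K$ and the $\omega_i$, such that the following hold for all $T>0$ and all $x,e\in\mathbb R^n$, where $X(0)=x$.*

(1) *$X(T)$ has a density $\rho\in W^{1,1}(\mathbb R^n)$. Formula (1.1) holds with $N=-(\nabla\rho/\rho)(X(T))$, and*
$$\|\langle N,e\rangle\|_r\le C\sqrt r\,|e|_{T\wedge r^{-1}},\qquad r\ge2.$$

(2) *For every $p>1$ and every bounded measurable $f\ge0$,*
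$$(P_Tf)^p(x)\le P_T\{f^p(e+\cdot)\}(x)\exp\Big[C\Big(\frac p{p-1}\Big)^\kappa|e|_{T\wedge1}^2\Big].$$

(3) *For every bounded measurable $f>0$,*
$$P_T\log f(x)\le\log P_T\{f(e+\cdot)\}(x)+C|e|_{T\wedge1}^2.$$

*Proof of (1).* Fix $r\ge2$ and put $\alpha=r/(r-1)$.

(a) *Reduction.* It suffices to find $c,C$, independent of $r$, such that for $T\le c/r$,
$$|\mathbf E\nabla_ef(X(T))|\le C\sqrt r\,|e|_T\,\|f(X(T))\|_\alpha,\qquad f\in C_b^\infty.\tag{3.3}$$
Indeed, the same estimate then holds for any initial time. For larger $T$, apply it on $[T-c/r,T]$ and use the Markov property and Jensen's inequality. By (2.1), we obtain (3.3) for all $T$ with $|e|_{T\wedge r^{-1}}$ in place of $|e|_T$. The Riesz representation theorem gives (1.1) with a $\sigma(X(T))$-measurable $N$ that has the stated moments. The distributional gradient of the law of $X(T)$ is then a finite measure, absolutely continuous with respect to that law. Hence the law has a density in $W^{1,1}$, and $N$ has the stated form; see also [19, Theorem 2.4].

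Mollifying $a$ and $Z$ in $(t,x)$ preserves (A1) and (A2). Replace $X(0)=x$ by an independent Gaussian variable with mean $x$ and covariance $\eta I_n$. As both regularizations are removed, the laws converge weakly, by the stability of well-posed martingale problems [17, Theorem 11.1.4]. It is therefore enough to prove (3.3) in the regularized setting, with constants independent of the regularization.

In this setting $X(t)=\Phi_t(X(0))$ for a stochastic flow of diffeomorphisms $\Phi_t$. The field $U=(\nabla\Phi_t)^{-1}e$ and its gradient have all moments bounded by $C'|e|$, uniformly in space and in $t\le1$ [13]. Here $C'$ may depend on the regularization and on the order of the moment. Gaussian integration by parts in $X(0)$ gives
$$\mathbf E\nabla_eg(X(t))=\mathbf E\big[g(X(t))\{\eta^{-1}\langle U(X(0)),X(0)-x\rangle-\operatorname{div}U(X(0))\}\big].$$
Consequently, for $T_0\le1/r$, the least constant $J$ in
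$$|\mathbf E\nabla_eg(X(t))|\le J|e|_t\|g(X(t))\|_\alpha,\qquad t\in(0,T_0],\ e\in\mathbb R^n,\ g\in C_b^\infty,\tag{3.4}$$
is finite.

(b) *Shifting the backward solution.* Let $T\le T_0$, $|e|_T=1$ and $\|f(X(T))\|_\alpha=1$. Write $\partial=B^*\nabla=(\partial^1,\dots,\partial^d)$, and let $\partial^2$ denote the matrix $(\partial^l\partial^m)$. Put
$$\mathcal L^0=\partial_t+\langle Ax,\nabla\rangle+\langle Z_0,\partial\rangle+\tfrac12a:\partial^2,\qquad\mathcal L=\mathcal L^0+\langle Z_1,\partial\rangle.$$
Thus $\mathcal L$ is the space-time generator of $X$. Let $u$ solve $\mathcal L^0u=0$, $u(T,\cdot)=f$. It is smooth, with bounded spatial derivatives. Differentiating the equation gives
$$\mathcal Lu=\langle Z_1,\partial u\rangle,\qquad\mathcal L\nabla u=-A^*\nabla u+F,\tag{3.5}$$
where
$$\langle F,v\rangle=-\langle\nabla_vZ_0,\partial u\rangle-\tfrac12\nabla_va:\partial^2u+\langle Z_1,\nabla_v\partial u\rangle.$$
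From now on $\tau=T-t$, and functions inside expectations and norms are evaluated at $(t,X(t))$.

Take $h,\Theta$ from Lemma 2.1 on $[T/2,T]$, with $\Theta(T/2)=0$ and $\Theta(T)=e$. Then $|h|\le CT^{-1/2}$ and $|\Theta|_T\le C$. Itô's formula for $\langle\Theta,\nabla u\rangle$ yields
$$\mathbf E\nabla_ef(X(T))=\int_{T/2}^T\mathbf E\big\{\langle h-\nabla_\Theta Z_0,\partial u\rangle-\tfrac12\nabla_\Theta a:\partial^2u+\langle Z_1,\nabla_\Theta\partial u\rangle\big\}\,\mathrm dt.\tag{3.6}$$
By Lemma 3.2 below, the first term contributes at most $C\sqrt r$.

(c) *The second order terms.* The other two integrands in (3.6) are finite sums of terms $g\nabla_v\partial^lu$, where for some $i$:

- $|g|\le C$, and $g$ has modulus $C\omega_i$ along $E_i$;
- $v=v(t)\in E_i$ and $|v|_T\le C$.

For the term containing $a$, take $i=0$, let $g$ be an entry of $T^{-1/2}\nabla_\Theta a$, and let $v$ be $\sqrt T$ times a column of $B$. For the term containing $Z_1$, let $g$ be a component of $Z_1$ and $v=\Pi_i\Theta$. In both cases $|v|\le C\sqrt T$ and $|v|_t\le C$ on $[T/2,T]$.

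Let $g_\delta$ be a mollification of $g$ along $E_i$ at the scale $\delta=\tau^{i+1/2}$. Then
$$|g_\delta|\le C,\qquad|g-g_\delta|\le C\omega_i(\delta),\qquad|\nabla_vg_\delta|\le C|v|\,\omega_i(\delta)/\delta.$$
Write
$$g\nabla_v\partial^lu=(g-g_\delta)\nabla_v\partial^lu-(\nabla_vg_\delta)\partial^lu+\nabla_v(g_\delta\partial^lu),$$
and apply (3.4) to the last term. Since $\delta|\nabla_v\partial^lu|\le|v|\,|S_\tau\nabla\partial u|$, we get
$$|\mathbf E\{g\nabla_v\partial^lu\}|\le C\sqrt T\,\frac{\omega_i(\tau^{i+1/2})}{\tau^{i+1/2}}\big\{\|S_\tau\nabla\partial u\|_\alpha+\|\partial u\|_\alpha\big\}+CJ\|\partial u\|_\alpha.$$
By Cauchy–Schwarz, (3.2) and Lemma 3.2, the time integral of the right side is at most $Cr\sqrt T+CJ\sqrt{rT}$.

As $T\le T_0\le1/r$, we have proved $J\le C\sqrt r+C\sqrt{rT_0}\,J$. Choosing $T_0=c/r$ with $c$ small gives $J\le2C\sqrt r$, which is (3.3). ∎

**Lemma 3.2.** *In the setting of step (b),*
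$$\int_0^T\|\partial u\|_\alpha^2\,\mathrm dt\le Cr,\qquad\int_0^T\|S_\tau\nabla\partial u\|_\alpha^2\,\mathrm dt\le Cr^2.$$

*Proof.* Put $Q=Q_\tau^-$, $H=Q^{1/2}\nabla\partial u$ and $\varepsilon=1/(2Kr)$. For $\beta>0$ define
$$V=\beta+u^2+\varepsilon\langle Q\nabla u,\nabla u\rangle,\qquad\Gamma=|\sigma^*\partial u|^2+\varepsilon|H\sigma|^2.$$
Since $\frac{\mathrm d}{\mathrm d\tau}Q=BB^*-AQ-QA^*$, (3.5) implies
$$\mathcal LV=\Gamma-\varepsilon|\partial u|^2+2u\langle Z_1,\partial u\rangle+2\varepsilon\langle Q\nabla u,F\rangle.$$
By Lemma 2.1, $|Q^{1/2}|\le C\sqrt\tau$ and $\sqrt\tau\,|\partial^2u|\le|S_\tau\nabla\partial u|\le C|H|$. Hence $|Q^{1/2}F|\le C(|\partial u|+|H|)$, and therefore
$$\mathcal LV\ge(1-\varepsilon K)\Gamma-C\sqrt{V\Gamma}.$$
Cauchy–Schwarz also gives $|\sigma^*\partial V|^2\le4V\Gamma$. As $1/r\le\alpha-1\le1$,
$$\mathcal LV^{\alpha/2}\ge\frac\alpha2V^{\alpha/2-1}\big\{(\alpha-1-\varepsilon K)\Gamma-C\sqrt{V\Gamma}\big\}\ge\frac1{8r}V^{\alpha/2-1}\Gamma-CrV^{\alpha/2}.$$

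At time $T$ we have $V=\beta+f^2$. Put $m=\mathbf E(\beta+f(X(T))^2)^{\alpha/2}$. Since $rT\le1$, Itô's formula and Gronwall's lemma give
$$\sup_{t\le T}\mathbf EV^{\alpha/2}\le Cm,\qquad\int_0^T\mathbf E\{V^{\alpha/2-1}\Gamma\}\,\mathrm dt\le Crm.$$
By Hölder's inequality,
$$\|\sqrt\Gamma\|_\alpha^2\le\mathbf E\{V^{\alpha/2-1}\Gamma\}\,(\mathbf EV^{\alpha/2})^{2/\alpha-1}.$$
Thus $\int_0^T\|\sqrt\Gamma\|_\alpha^2\,\mathrm dt\le Crm^{2/\alpha}$. Let $\beta\downarrow0$, and note that $|\partial u|^2\le C\Gamma$ and $|S_\tau\nabla\partial u|^2\le Cr\Gamma$. ∎

We return to the unregularized equation. Let $\theta_{s,t}$ be the flow of $\theta'=A\theta+BZ_0(t,\theta)$. By (2.1) and Lemma 2.1, this vector field is $C/\delta$-Lipschitz for the norm $|\cdot|_\delta$ when $\delta\le1$. So (2.2) holds.

*Proof of Theorem 3.1(2) and (3).* For $T\le t_0$, Lemma 3.3 below gives (2.3). The density $\rho$ is then continuous and positive, so $\log\rho\in W_{\rm loc}^{1,1}$. By (2.1), $\sqrt r|e|_{T\wedge r^{-1}}\le r^{k+1}|e|_T$. Hence part (1) and Theorem 2.2(2) give both assertions. For $T>t_0$, apply the result to $P_{T-t_0,T}$, and use $P_T=P_{0,T-t_0}P_{T-t_0,T}$ and Jensen's inequality. ∎

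Gaussian bounds of the following type are known in closely related settings; see [6, 7]. We deduce the version we need from Theorem 3.1(1).

**Lemma 3.3.** *There are $t_0\in(0,1]$ and $\Lambda$ such that, for $0<t-s\le t_0$, $P_{s,t}$ has a density $\rho_{s,t}(z,w)$ which is continuous in $w$ and satisfies (2.3) and the Chapman–Kolmogorov equation.*

*Proof.* Let $\tau=t-s\le1$ and $X(s)=z$. Put
$$\xi(l)=S_\tau^{-1}\{X(s+l\tau)-\theta_{s,s+l\tau}(z)\},\qquad l\in[0,1].$$
For a Brownian motion $\bar W$,
$$\mathrm d\xi=(A_\tau\xi+Bb)\,\mathrm dl+B\bar\sigma\,\mathrm d\bar W,\qquad\xi(0)=0.$$
Here $\bar\sigma$ is bounded, and
$$|b|\le C\sqrt\tau(1+|\xi|),\qquad|\bar\sigma(l)-\sigma(s+l\tau,\theta_{s,s+l\tau}(z))|\le C\sqrt\tau|\xi|.$$
Gronwall's lemma and the exponential martingale inequality give
$$\mathbf E\exp\{c\sup_l|\xi(l)|^2\}\le C,\qquad\mathbf E|\xi(1)-G|^2\le C\tau,\tag{3.7}$$
where $G=\int_0^1\mathrm e^{(1-l)A_\tau}B\sigma(s+l\tau,\theta_{s,s+l\tau}(z))\,\mathrm d\bar W(l)$. The vector $G$ is Gaussian, with covariance between $cI_n$ and $CI_n$.

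Let $g$ be the density of $\xi(1)$. Theorem 3.1(1) with $r=2n$ bounds $g^{1/(2n)}$ in $W^{1,2n}$. By Morrey's inequality, $g^{1/(2n)}$ is $\frac12$-Hölder with a uniform constant.

*Upper bound.* Put $m=g(w)^{1/(2n)}$. Then $g\ge(m/2)^{2n}$ on the ball of radius $1\wedge cm^2$ about $w$. By (3.7), $m^{2n}\wedge m^{4n}\le C\mathrm e^{-c|w|^2}$. This gives the upper bound for $\rho_{s,t}$. By dominated convergence, both sides of the Chapman–Kolmogorov equation are continuous in the last variable, so it holds everywhere.

*Lower bound near the flow.* Fix $R$. For $|w|\le R$ and $\varrho\le1$, (3.7) gives
$$\mathbf P(|\xi(1)-w|\le2\varrho)\ge c_R\varrho^n-C\tau\varrho^{-2}.$$
If $\tau$ is small in terms of $R$ and $\varrho$, then $g\ge c_R'$ at some point within $2\varrho$ of $w$, with $c_R'$ independent of $\varrho$. Choose $\varrho$ small and use the Hölder estimate. We obtain $t_0(R)$ and $c_R''>0$ such that
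$$\rho_{s,t}(z,w)\ge c_R''\,\tau^{-\nu}\qquad\text{if }\Delta_{s,t}(z,w)\le R\text{ and }\tau\le t_0(R).\tag{3.8}$$

*Chaining.* Let $\Delta=\Delta_{s,t}(z,w)$ be arbitrary. Apply Lemma 2.1 on $[s,t]$ with $e=w-\theta_{s,t}(z)$, and put $\gamma=\theta_{s,\cdot}(z)+\Theta$. This path joins $z$ to $w$, and
$$\gamma'=A\gamma+BZ_0(\cdot,\gamma)+B\tilde h,\qquad|\tilde h|\le C\tau^{-1/2}\Delta.$$
Divide $[s,t]$ by points $s_j$ into $j_*=\lceil1+\Delta^2\rceil$ intervals of length $\delta=\tau/j_*$. Gronwall's lemma gives
$$\Delta_{s_j,s_{j+1}}(\gamma(s_j),\gamma(s_{j+1}))\le C\Delta/\sqrt{j_*}\le C.$$
By (2.2), $\Delta_{s_j,s_{j+1}}(z',w')\le R$ whenever $|z'-\gamma(s_j)|_\delta\le1$ and $|w'-\gamma(s_{j+1})|_\delta\le1$. Here $R$ depends only on the data. Take $t_0=t_0(R)$. Integrating (3.8) over these balls, each of volume $c\delta^\nu$, gives $\rho_{s,t}(z,w)\ge c^{j_*}\tau^{-\nu}$. ∎

**Remark 3.1.** (a) If $\omega_i(s)=s^{2i/(2i+1)}|\log s|^{-\gamma}$ near $0$, then (3.2) holds exactly when $\gamma>\frac12$. For $k=1$, it thus suffices for the drift to be square-Dini in the velocity and Hölder of order greater than $2/3$ in the position. The exponents $2i/(2i+1)$ also occur in the study of strong uniqueness [5, 21].

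(b) If $\sigma=\sigma(t)$ has a bounded inverse and $Z$ is Lipschitz, one can take $\kappa=1$. Use the coupling $X+\Theta$ of [19], with $\Theta$ from Lemma 2.1. For $T\le1$, its Girsanov drift $\sigma^{-1}\{h+Z(t,X)-Z(t,X+\Theta)\}$ has energy at most $C|e|_T^2$. This gives (1.5) with $2k'+3$ in place of $4k'+3$, for arbitrary $A'$.

(c) Theorem 3.1 of [19] gives $N$ as an explicit stochastic integral and allows certain superlinear drifts. Neither feature is retained here, and our constants depend on the dimension.

## 4. Optimality

Let $\Psi_p(T,x,e)$ and $\Psi_\infty(T,x,e)$ be the least constants in (1.2) and (1.3). Applying (1.2) to $f^{1/p}$ and using Jensen's inequality shows that $\Psi_\infty\le\Psi_p$.

### 4.1. Dependence on the time and the shift

**Theorem 4.1.** *Under the assumptions of Theorem 3.1, $\Psi_p(T,x,e)\ge\Psi_\infty(T,x,e)\ge c|e|_T^2$ for all $T\le1$, $x$ and $e$.*

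*Proof.* By (3.7), $\zeta=S_T^{-1}(X(T)-\mathbf EX(T))$ satisfies $\mathbf E\mathrm e^{\langle v,\zeta\rangle}\le\mathrm e^{C|v|^2}$ for all $v$. Apply (1.3), after truncation, to $\log f(y)=\langle v,S_T^{-1}(y-\mathbf EX(T))\rangle$. This gives $0\le C|v|^2+\langle v,S_T^{-1}e\rangle+\Psi_\infty$. Now minimize in $v$. ∎

### 4.2. Regularity of the coefficients

**Theorem 4.2.** *Let $(A,B)$ satisfy (H), let $\eta\in E_i$ be a unit vector, and let $\omega$ be a modulus for which the integral in (3.2) diverges. In each of the following classes there is an equation (3.1) for which no $C$ satisfies*
$$|P_1(\nabla_\eta f)(0)|^2\le CP_1f^2(0),\qquad f\in C_b^\infty.\tag{4.1}$$

(1) *$\sigma=I_d$, and $Z$ is bounded, has modulus a multiple of $\omega$ along $E_i$, and is Lipschitz along the other blocks.*

(2) *If $i=0$: $Z=0$, (A1) holds, and $\nabla a$ has modulus a multiple of $\omega$.*

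*For these equations, (1.1) has no square integrable weight at $T=1$, $x=0$, and $\Psi_\infty(1,0,\varepsilon\eta)$ is not $O(\varepsilon^2)$.*

*Proof.* (a) *Construction.* Put $\tau=1-t$, $g(\tau)=B^*\mathrm e^{\tau A^*}\eta$ and $v(\tau)=\int_0^\tau|g|^2$. Then $|g(\tau)|\le C\tau^i$, the function $v$ is strictly increasing, and $v(\tau)\asymp\tau^{2i+1}$ by Lemma 2.1.

Let $\lambda_j=2^j$ and $I_j=(\lambda_j^{-2},2\lambda_j^{-2}]$ for $j\ge j_0$. Here $j_0\ge1$ is so large that $I_{j_0}\subset(0,v(1)/2]$. Put
$$\beta_j=1\wedge\lambda_j^{2i/(2i+1)}\omega(1/\lambda_j).$$
The divergence of the integral means that $\sum_j\beta_j^2=\infty$. Write $m=\langle\mathrm e^{\tau A^*}\eta,x\rangle$. When $v(\tau)\in I_j$, define:

- in case (1), $b=\beta_j\cos(\lambda_jm)$ and $Z=b\,g(\tau)$;
- in case (2), $b=\beta_j\lambda_j^{-1}\sin(\lambda_jm)$ and $a=(1+b)I_d$.

At all other times put $b=0$.

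When $v(\tau)\in I_j$ we have $\tau^{i+1/2}\asymp1/\lambda_j$. In case (1), concavity of $\omega$ gives
$$|Z(t,x+w)-Z(t,x)|\le C\omega(1/\lambda_j)(1\wedge\lambda_j|w|)\le C\omega(|w|).$$
For $l\ne i$ we have $|\Pi_l\mathrm e^{\tau A^*}\eta|\le C\tau$, so the Lipschitz constant along $E_l$ is at most $C\tau^{i+1}\lambda_j\le C$. In case (2), $|b|\le\frac12$, $|\nabla b|\le C$, and the same computation gives the modulus of $\nabla a$.

(b) *Fourier coefficients.* Let $M(t)=\langle\mathrm e^{\tau A^*}\eta,X(t)\rangle$, so that $M(1)=\langle\eta,X(1)\rangle$. Use $s=v(\tau)$ as the time parameter, and write $\varphi(s,\xi)=\mathbf E\mathrm e^{\mathrm i\xi M}$. Itô's formula for $\mathrm e^{\mathrm i\xi M-\xi^2s/2}$ gives
$$\varphi(s,\xi)=\mathrm e^{-\xi^2(v(1)-s)/2}+\int_s^{v(1)}\mathrm e^{-\xi^2(u-s)/2}\,\mathbf E\{\mathcal F\mathrm e^{\mathrm i\xi M}\}(u)\,\mathrm du,\tag{4.2}$$
where $\mathcal F=\mathrm i\xi b$ in case (1) and $\mathcal F=-\xi^2b/2$ in case (2). At parameter $u$ we have $|b|\le1$ in case (1) and $|b|\le\sqrt u$ in case (2). Hence in both cases
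$$|\varphi(s,\xi)|\le C(\sqrt s+|\xi|^{-1}),\qquad s\le v(1)/2.\tag{4.3}$$

Now take $s=0$ and $\xi=\lambda_j$ in (4.2). For $u\in I_l$, the expectation is a combination of $\varphi(u,\lambda_j\pm\lambda_l)$. All these frequencies have absolute value at least $\lambda_j/2$, except for the zero frequency that occurs when $l=j$. By (4.3), the nonzero frequencies contribute $O(\lambda_j^{-2})$ in total. The zero frequency contributes $\mathrm ic_*\beta_j/\lambda_j$, where $c_*=\mathrm e^{-1/2}-\mathrm e^{-1}$ in case (1) and $c_*=-\frac12(\mathrm e^{-1/2}-\mathrm e^{-1})$ in case (2). Thus
$$\mathbf E\sin(\lambda_jM(1))=c_*\beta_j/\lambda_j+O(\lambda_j^{-2}).$$

(c) *Conclusion.* Put $f_J(x)=\sum_{j_0\le j\le J}\beta_j\cos(\lambda_j\langle\eta,x\rangle)$ and $\Sigma_J=\sum_{j_0\le j\le J}\beta_j^2$. Then $P_1(\nabla_\eta f_J)(0)=-c_*\Sigma_J+O(1)$. By (4.3),
$$P_1f_J^2(0)\le\Sigma_J+C\sum_{j\ne l}2^{-(j\vee l)}\le\Sigma_J+C.$$
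Since $\Sigma_J\to\infty$, (4.1) fails. In particular, there is no square integrable weight.

Finally, suppose that $\Psi_\infty(1,0,\varepsilon\eta)\le C\varepsilon^2$ for small $\varepsilon$. Apply (1.3) to $\mathrm e^{\varepsilon tf}$ with $t\in\mathbb R$, and expand to second order in $\varepsilon$. This gives $0\le tP_1(\nabla_\eta f)(0)+\frac{t^2}2P_1f^2(0)+C$ for all $t$. That implies (4.1), a contradiction. ∎

### 4.3. Dependence on the power

**Theorem 4.3.** (1) *There is an equation (3.1) with $k=1$, $Z=0$ and time-independent uniformly elliptic $\sigma\in C_b^\infty$ such that, for a fixed $e$, $\Psi_p(1,0,e)\ge c(p-1)^{-3}$ as $p\downarrow1$.*

(2) *For every $\kappa\ge3$ there is a family of one-dimensional equations with $Z=0$, satisfying (A1) and (A2) with common constants, over which $\sup\Psi_p(1,-2,-7)\ge c(p-1)^{-\kappa}$ as $p\downarrow1$.*

*Thus Theorem 3.1(2) is false in general with $\kappa=1$, and $\kappa$ cannot be chosen independently of $K$, even when $n=1$.*

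*Proof.* (1) Let $\chi$ be smooth with $1\le\chi\le2$, $\chi=2$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Consider
$$\mathrm dX_1=X_2\,\mathrm dt,\qquad\mathrm dX_2=\mathrm dW_1,\qquad\mathrm dX_3=\chi(X_2)^{1/2}\,\mathrm dW_2,\qquad X(0)=0.$$
For small $\varepsilon>0$, put $R=\varepsilon^{-2}$, $e=(4,0,0)$ and $f=1_{\{|x_1|\le1,\ x_3\ge R\}}$. Restricting to the event $\sup_{[0,1]}|W_1|\le1$ gives
$$P_1f(0)\ge cR^{-1}\mathrm e^{-R^2/4}.$$

Let $L$ be the time that $W_1$ spends outside $[-2,2]$ during $[0,1]$. Given $W_1$, the variable $X_3(1)$ is centered Gaussian with variance at most $2-L$. Hence
$$\mathbf P(X_3(1)\ge R\mid W_1)\le\mathrm e^{-R^2/4-R^2L/8}.$$
If $f(X(1)+e)=1$, then $|X_1(1)|\ge3$. If in addition $L\le\varepsilon$, then $\sup|W_1|\ge1/\varepsilon$, so $W_1$ oscillates by at least $1/\varepsilon-2$ on some interval of length $\varepsilon$. This event has probability at most $C\mathrm e^{-c\varepsilon^{-3}}$. Since $R^2\varepsilon=\varepsilon^{-3}$,
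$$P_1\{f^p(e+\cdot)\}(0)\le C\mathrm e^{-R^2/4-c_1\varepsilon^{-3}}$$
for some $c_1>0$. Therefore, for $p\le2$,
$$\Psi_p\ge c_1\varepsilon^{-3}-\tfrac14(p-1)\varepsilon^{-4}-C\log(1/\varepsilon).$$
Take $\varepsilon=(p-1)/c_1$.

(2) The construction is modelled on the counterexamples to Lipschitz regularity for Hamilton–Jacobi equations in [3]. Choose $\beta\in(\frac12,\frac23]$ with $1/(2\beta-1)=\kappa$, and put $b=(2\beta-1)/\beta\le\frac12$. Let $\chi$ be smooth with $1\le\chi\le b^{-2}$, $\chi=b^{-2}$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For $R\ge4$ and $t\in[0,1]$, put
$$\delta=(4/R)^{1/\beta},\qquad s=1+\delta-t,\qquad m(t)=Rs^\beta,\qquad\gamma(t)=m(0)-m(t).$$
Then $m\ge m(1)=4$, $0\le\gamma\le2R$ and $\gamma''=(1-b)\gamma'^2/m$. Consider
$$\mathrm dX=\chi(X-\gamma(t))^{1/2}\,\mathrm dW,\qquad X(0)=-2.$$
The constants in (A1) and (A2) do not depend on $R$.

Let $Y=X-\gamma$ and $I(t)=\frac{b^2}2\int_0^t\gamma'^2$, so that $I(1)\le CR^2$. The Cameron–Martin formula and the symmetry of Brownian motion give
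$$\mathbf P(|Y(1)+2|\le1)\ge\mathbf P\big(\sup_{[0,1]}|b^{-1}W-\gamma|\le1\big)\ge c\,\mathrm e^{-I(1)}.\tag{4.4}$$

Let $G\in C^2$ be convex, with $G(y)=b^2y$ for $y\le0$ and $G'=b$ on $[1,\infty)$. Put $\Phi=I(t)+\gamma'(t)G(Y)$. The drift of $\mathrm e^\Phi$, divided by $\mathrm e^\Phi$, is
$$\gamma'^2\Big\{\frac{b^2}2+(1-b)\frac Gm-G'+\frac\chi2G'^2\Big\}+\frac\chi2\gamma'G''.$$
The expression in braces is nonpositive when $Y\le m$:

- for $Y\le0$, use $G\le0$, $G'=b^2$ and $\chi\le b^{-2}$;
- for $0\le Y\le1$, use $\chi=1$, $G\le G'$, $m\ge4$ and $b^2\le G'\le\frac12$;
- for $1\le Y\le m$, use $\chi=1$, $G'=b$ and $G\le bm$.

Hence $\mathrm e^{\Phi-C\gamma}$ is a supermartingale up to $\zeta=\inf\{t:Y(t)\ge m(t)\}$, and $\Phi(0)\le0$.

On $\{\zeta\le1\}$ we have, at time $\zeta$,
$$\gamma'G(m)\ge\tfrac34b\gamma'm=\tfrac34(2\beta-1)R^2s^{2\beta-1},\qquad I(1)-I(\zeta)\le\tfrac12(2\beta-1)R^2s^{2\beta-1}.$$
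Since $s\ge\delta$, it follows that $\Phi(\zeta)\ge I(1)+cR^{1/\beta}$. Optional stopping gives
$$\mathbf P(Y(1)\ge4)\le\mathbf P(\zeta\le1)\le\exp\{-I(1)-cR^{1/\beta}+CR\}.\tag{4.5}$$

Apply (1.2) with $e=-7$ to the indicator of $\{y:|y-\gamma(1)+2|\le1\}$. By (4.4) and (4.5), for $p\le2$,
$$\Psi_p\ge cR^{1/\beta}-CR-C(p-1)R^2.$$
Choose $R$ so that $p-1$ is a small constant multiple of $R^{1/\beta-2}$. Then $\Psi_p\ge c(p-1)^{-1/(2\beta-1)}$ for $p$ near $1$. ∎

**Remark 4.1.** The examples in Theorem 4.2 depend on time, so (3.2) is optimal in the class of time-measurable coefficients considered here and in [19]. Time-independent coefficients may permit weaker conditions. We have not determined the least admissible $\kappa$ as a function of $k$ and $K$.

## References

[1] Altschuler, J. M. and Chewi, S. Shifted composition II: Shift Harnack inequalities and curvature upper bounds. arXiv:2401.00071.

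[2] Bayraktar, E., Ding, Z. and Horikawa, H. Kinetic mean-field planning via Schrödinger bridges: Existence, penalization, and consistency bounds. arXiv:2610.28924.

[3] Cannarsa, P. and Cardaliaguet, P. (2010). Hölder estimates in space-time for viscosity solutions of Hamilton–Jacobi equations. *Comm. Pure Appl. Math.* **63** 590–629.

[4] Cardaliaguet, P. (2009). A note on the regularity of solutions of Hamilton–Jacobi equations with superlinear growth in the gradient variable. *ESAIM Control Optim. Calc. Var.* **15** 367–376.

[5] Chaudru de Raynal, P.-E., Honoré, I. and Menozzi, S. (2022). Strong regularization by Brownian noise propagating through a weak Hörmander structure. *Probab. Theory Related Fields* **184** 1–83.

[6] Chaudru de Raynal, P.-E., Menozzi, S., Pesce, A. and Zhang, X. Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients. arXiv:2203.11515.

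[7] Delarue, F. and Menozzi, S. (2010). Density estimates for a random noise propagating through a chain of differential equations. *J. Funct. Anal.* **259** 1577–1630.

[8] Driver, B. K. (1997). Integration by parts for heat kernel measures revisited. *J. Math. Pures Appl.* **76** 703–737.

[9] Griffin-Pickering, M. and Mészáros, A. R. Hölder continuity for non-coercive Hamilton–Jacobi equations associated to linear control systems. arXiv:2605.05490.

[10] Hérau, F. (2007). Short and long time behavior of the Fokker–Planck equation in a confining potential and applications. *J. Funct. Anal.* **244** 95–118.

[11] Huang, X. and Lyu, W. Harnack and shift Harnack inequalities for degenerate (functional) SPDEs with singular drifts. arXiv:1904.03369.

[12] Huang, X. and Wang, F.-Y. Distribution dependent SDEs with singular coefficients. arXiv:1805.01682.

[13] Kunita, H. (1990). *Stochastic Flows and Stochastic Differential Equations.* Cambridge Univ. Press.

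[14] Kusuoka, S. and Stroock, D. (1985). Applications of the Malliavin calculus, II. *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* **32** 1–76.

[15] Seidman, T. I. (1988). How violent are fast controls? *Math. Control Signals Systems* **1** 89–95.

[16] Sheu, S.-J. (1991). Some estimates of the transition density of a nondegenerate diffusion Markov process. *Ann. Probab.* **19** 538–561.

[17] Stroock, D. W. and Varadhan, S. R. S. (1979). *Multidimensional Diffusion Processes.* Springer.

[18] Villani, C. (2009). Hypocoercivity. *Mem. Amer. Math. Soc.* **202**, no. 950.

[19] Wang, F.-Y. (2014). Integration by parts formula and shift Harnack inequality for stochastic equations. *Ann. Probab.* **42** 994–1019.

[20] Wang, F.-Y. Distribution-dependent SDEs for Landau type equations. arXiv:1606.05843.

[21] Wang, F.-Y. and Zhang, X. (2016). Degenerate SDE with Hölder–Dini drift and non-Lipschitz noise coefficient. *SIAM J. Math. Anal.* **48** 2189–2226.
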